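\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\J}{\mathcal{J}}

\title{The Asymptotic Number of Oriented Prime Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the flyping theorem, a prime alternating link is an equivalence class of $4$-regular planar maps. For unoriented links this leads to algebraic generating functions and to the subexponential factor $n^{-7/2}$. Oriented links are related instead to the six-vertex model on planar maps, and in 2000 Zinn-Justin and Zuber used this relation to conjecture their asymptotic number. We prove that the number of oriented prime alternating links with $n$ crossings is asymptotic to $C\gamma^n n^{-3}(\log n)^{-2}$, where $\gamma\approx 6.2833$ and $C\approx 0.059$ are determined by explicit trigonometric equations. This confirms the predicted growth rate and power of $n$, and it corrects the power of the logarithm. The proof carries a \emph{moving logarithmic singularity} through a critical composition scheme in two variables, at a point where one of the six-vertex weights is negative. We obtain the corresponding formula for oriented tangles as well.
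\end{abstract}

\section{Introduction}

Planar structures are often counted by viewing each of them as a rigid core whose atoms have been replaced by smaller structures of the same kind. If $P$ counts the cores, then the generating function $T$ of the whole class satisfies an equation in which $P(T)$ occurs. This composition scheme is \emph{critical} if $T$ reaches the singularity of $P$ at its own radius of convergence, as is usual for planar maps \cite{BFSS}. Two classes built on the same cores can then have the same type of singularity, even if only one of them can be counted directly.

Alternating links are an example. Two reduced alternating diagrams represent the same prime link exactly when they are related by \emph{flypes} \cite{MT}, and both the diagrams and their flype classes are built on Conway's basic polyhedra \cite{Conway}. In this way Sundberg and Thistlethwaite \cite{ST} found the asymptotic number of unoriented prime alternating tangles and the growth rate of the corresponding links. Kunz-Jacques and Schaeffer \cite{KJS} then obtained an asymptotic equivalent for the links. A recent census of alternating tangles is due to McKay and Meier \cite{MM}.

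Many link invariants, such as the signature, the Seifert genus and the HOMFLY polynomial, are invariants of \emph{oriented} links. A link with $j$ components has up to $2^j$ orientations, so the number $\ell_n$ of oriented prime alternating links with $n$ crossings cannot be read off from the unoriented count. Zinn-Justin and Zuber \cite{ZJZ} related the oriented problem to the six-vertex model on planar maps. Using the matrix-integral solutions of that model \cite{ZJ,Kostov}, they conjectured that
\begin{equation}\label{eq:conj}
\ell_n\sim \mathrm{const}\cdot\gamma^n\,n^{-3}(\log n)^{-1},\qquad \gamma=6.28329764\ldots
\end{equation}
The six-vertex model has since been solved rigorously. Bousquet-M\'elou and Elvey Price \cite{BE20} treated two special weights and found the factor $n^{-2}(\log n)^{-2}$ for rooted maps. Elvey Price and Zinn-Justin \cite{EZ} determined the generating function for all weights (see also \cite{BE25}). These results concern diagrams. For links, to our knowledge, not even the value of $\gamma$ had been proved.

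Three difficulties stand between the two problems. First, the effect of flypes is to give one type of vertex a \emph{negative} weight, so it is not clear that the singularity located in \cite{ZJZ} is the dominant one. Second, the substitution has to be inverted in two variables at a logarithmic singularity. Following a moving singularity through such an inversion is a technique of Drmota and Salvy \cite{DS}, who treat $3/2$-singularities by Weierstrass preparation; we need a version for logarithms. Third, the passage from tangles to links in \cite{ZJZ} is heuristic: marking a crossing is not compatible with flypes, and symmetries have to be controlled.

\begin{table}[t]
\centering
\begin{tabular}{l|lll}
Family & Growth rate & Subexponential factor & Reference\\ \hline
Unoriented tangles & $(101+\sqrt{21001})/40\approx6.1479$ & $n^{-5/2}$ & \cite{ST}\\
Unoriented links & $(101+\sqrt{21001})/40$ & $n^{-7/2}$ & \cite{KJS}\\
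Oriented tangles & $\gamma\approx 6.2833$ & $n^{-2}(\log n)^{-2}$ & Theorem~\ref{thm:main}\\
Oriented links & $\gamma$ & $n^{-3}(\log n)^{-2}$ & Theorem~\ref{thm:main}
\end{tabular}
\caption{Prime alternating tangles and links with $n$ crossings.}
\label{tab:results}
\end{table}

\paragraph{Results.}
We determine the asymptotic number of oriented prime alternating tangles and links, including the multiplicative constants (Theorem~\ref{thm:main} and Table~\ref{tab:results}). The growth rate and the power of $n$ in \eqref{eq:conj} are correct, while the power of the logarithm is $-2$. The only numerical input to the proof consists of the values of a few elementary functions at two points (Table~\ref{tab:values}).

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} contains the definitions, the results that we quote, and the main theorem. In Section~\ref{sec:comb} we derive the functional equations and reduce links to tangles. Section~\ref{sec:transfer} provides a transfer theorem for logarithmic singularities and locates the singularities of the series of oriented basic polyhedra. In Section~\ref{sec:appl} we apply these results, first to tangles and then to links.

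\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithmic singularities and coefficient asymptotics}

Let $S(\psi,\delta)=\{\xi: 0<|\xi|<\delta,\ |\arg\xi|<\psi\}$, and let $w$ be a possibly empty vector of complex parameters. We say that $f(\xi,w)$ has a \emph{logarithmic singularity} at $(0,w_0)$ if, for every $\psi<\pi$, there is $\delta>0$ such that $f$ is analytic for $\xi\in S(\psi,\delta)$, $|w-w_0|<\delta$, and
\[
\xi(\log\xi)^2 f_{\xi\xi}(\xi,w)\longrightarrow [f](w)\qquad(\xi\to0)
\]
uniformly in this domain. The limit $[f]$ is the \emph{amplitude}; it is allowed to vanish. When $\xi=1-t/t_c(w)$, the singularity in the variable $t$ \emph{moves} with $w$.

Since $1/(\xi\log^2\xi)$ is integrable at $0$, both $f$ and $f_\xi$ have limits at $\xi=0$, uniformly in $w$. By Cauchy's estimates, so do all first and second derivatives other than $f_{\xi\xi}$. For the same reason $f_w$ has a logarithmic singularity, of amplitude $[f]_w$. By the chain rule, an analytic function $\Psi(f_1,\dots,f_m)$ of such functions has a logarithmic singularity of amplitude $\sum_i\partial_i\Psi\cdot[f_i]$.

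Singularity analysis \cite[Ch.~VI]{FS}, applied to $f''$, gives the following.

\begin{proposition}\label{prop:FO}
Let $f(g)=\sum f_ng^n$ be analytic at all points $g\neq\rho$ with $|g|\le\rho$. If $f$ has a logarithmic singularity in $z=1-g/\rho$ with $[f]\ne0$, then $f_n\sim[f]\,\rho^{-n}n^{-2}(\log n)^{-2}$.
\end{proposition}

\subsection{Links, tangles and flypes}

Links are oriented, have unordered components, and are taken up to ambient isotopy. Prime links are understood to be non-split.

A $4$-regular planar map is \emph{prime} if it has at least two vertices and is $4$-edge-connected. In an Eulerian orientation, a vertex has \emph{type I} if its two incoming edges are adjacent, and \emph{type II} if they are opposite. A \emph{strand} is a curve that goes straight through every vertex it meets. Orienting the strands amounts to choosing an Eulerian orientation with no vertex of type II. A \emph{diagram} is a prime map with oriented strands and with one of its two checkerboard colourings. The colouring encodes one of the two alternating choices of over- and under-crossings.

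A \emph{tangle} is a prime map with one vertex deleted, drawn in a disc so that the four loose edges (\emph{legs}) end at NW, NE, SE and SW. In an Eulerian orientation of a tangle the legs have type I or II, like the edges at a vertex, and this is the \emph{type} of the tangle. A \emph{subtangle} of a map or tangle is a set of vertices left by exactly four edges or legs; it is cut out by a disc. The \emph{horizontal sum} $T_1+T_2$ joins the right legs of $T_1$ to the left legs of $T_2$. \emph{Vertical sums} are defined likewise. A tangle with at least three vertices is \emph{basic} if its only proper subtangles are single vertices.

Let $\overline T$ be the reflection of $T$ in the horizontal axis. A \emph{flype} replaces a subtangle that, suitably rotated, has the form $v+T$ with $v$ a single vertex, by $\overline T+v$, or conversely. The orientations of the strands are carried along. \emph{Turning over} a diagram means reflecting the whole coloured map. By a \emph{move} we mean a flype, a turning over, or an isomorphism of diagrams. The results of Menasco \cite{Menasco} on primeness, of Kauffman, Murasugi and Thistlethwaite \cite{Kauffman,Murasugi,Thistlethwaite} on the crossing number, and the flyping theorem of Menasco and Thistlethwaite \cite{MT} combine as follows.

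\begin{proposition}\label{prop:flype}
For $n\ge2$, oriented prime alternating links with crossing number $n$ correspond bijectively to diagrams with $n$ vertices up to moves.
\end{proposition}

We also use the decomposition of a $2$-connected graph along its $2$-separations \cite{Tutte63,CE}. Applied to the checkerboard graph, it takes the following form (see also \cite{ST}).

\begin{proposition}\label{prop:dec}
Every tangle with at least two vertices arises in exactly one way from one of the following constructions, and each of them always produces a tangle:
\begin{itemize}
\item a horizontal sum of two or more tangles, none of which is a horizontal sum;
\item a vertical sum of two or more tangles, none of which is a vertical sum;
\item the substitution of tangles for the vertices of a basic tangle.
\end{itemize}
Every proper subtangle lies in one of the constituents or is a sum of consecutive summands.
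\end{proposition}

Fix one orientation of the legs of each type. We write $X(g)=\sum x_ng^n$ and $Y(g)=\sum y_ng^n$ for the generating functions of flype classes of tangles with oriented strands, of types I and II respectively, where $g$ marks vertices. They begin
\[
X=g+g^2+3g^3+7g^4+\cdots,\qquad Y=2g^2+2g^3+10g^4+\cdots.
\]

\subsection{The six-vertex model and the main theorem}

Let $G(t,\omega)-1=(2+2\omega)t+\cdots$ count $4$-regular planar maps with an Eulerian orientation and a marked edge, with weight $t$ per vertex of type I and $\omega t$ per vertex of type II. Throughout the paper,
\[
\omega=2\cos2\phi,\qquad \alpha=\frac\pi2-\phi,\qquad
\vartheta(s)=2\sum_{j\ge0}(-1)^je^{-\beta(2j+1)^2/8}\sin(2j+1)s .
\]

\begin{proposition}[{\cite[Theorem 1.1]{EZ}}]\label{prop:EZ}
Define the power series $e^{-\beta}=t+O(t^2)$ and $R$ by
\[
t=\frac{\cos\alpha}{64\sin^3\alpha}\left(\frac{\vartheta''(\alpha)}{\vartheta'(\alpha)}-\frac{\vartheta(\alpha)\vartheta'''(\alpha)}{\vartheta'(\alpha)^2}\right),\quad
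R=\frac{\cos^2\alpha}{96\sin^4\alpha}\,\frac{\vartheta(\alpha)^2}{\vartheta'(\alpha)^2}\left(\frac{\vartheta'''(0)}{\vartheta'(0)}-\frac{\vartheta'''(\alpha)}{\vartheta'(\alpha)}\right).
\]
Then $(\omega+2)t^2G=t-R$.
\end{proposition}

We need this model near its \emph{critical line} $t=t_c(\phi)$, for $\phi$ in the interval $I=[\phi_0,\phi_1]$ with $\phi_0=\pi/4$ and $\phi_1=\pi/4+1/50$. Put
\[
t_c=\frac{\tan\phi}{32\,\phi\cos^2\phi},\qquad
k=\frac{t_c'}{t_c}=\cot\phi+3\tan\phi-\frac1\phi,\qquad N=28\phi-(\pi^2-4\phi^2)k .
\]
We will see that on this line $G$, and a companion series $W$, take the values
\begin{equation}\label{eq:crit}
G=8\phi\cot\phi-\tfrac23(\pi^2-4\phi^2),\qquad W=\frac{N}{12\sin2\phi}.
\end{equation}
Set
\begin{equation}\label{eq:bcxy}
b=tG^2,\qquad c=\omega b,\qquad x=\frac{G-1-2\omega W}{2b}-1,\qquad y=\frac{2W}{b}-2 ,
\end{equation}
and define $\br(g,x,y)=(r_1,r_2)$ by
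\begin{equation}\label{eq:r}
\begin{aligned}
r_1&=\frac{g}{(1-g)(1+x)}+\frac{g}{2(1-g)(1+y+x)}+\frac{g}{2(1+g)(1+y-x)}-g,\\
r_2&=\frac{g}{(1-g)(1+y+x)}-\frac{g}{(1+g)(1+y-x)}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
Let $b,c,x,y$ be the functions of $\phi$ given by $t=t_c$, \eqref{eq:crit} and \eqref{eq:bcxy}. The system $(b,c)=\br(g,x,y)$ has exactly one solution $(g,\phi)=(\rho,\phi_*)$ in $[0.14,0.17]\times I$. With $\gamma=1/\rho$,
\[
x_n\sim\frac{C_X\,\gamma^n}{n^2(\log n)^2},\qquad
y_n\sim\frac{C_Y\,\gamma^n}{n^2(\log n)^2},\qquad
\ell_n\sim\frac{C\,\gamma^n}{n^3(\log n)^2}.
\]
Here $C=2\pi(\pi-2\phi_*)\kappa^2$, and the positive constants $\kappa$, $C_X$, $C_Y$ are given by \eqref{eq:kappa} and \eqref{eq:CXY}.
\end{theorem}

Numerically, $\phi_*\approx0.8039$, $\gamma\approx6.2833$, $\kappa\approx0.078$ and $C\approx0.059$. The first two values agree with those of \cite{ZJZ}. The corresponding weight $\omega\approx-0.074$ is negative.

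\section{Combinatorics for oriented tangles and links}\label{sec:comb}

The equations of the first three subsections are equivalent to those of \cite{ZJZ}. We derive them in a form that shows which series have nonnegative coefficients. We use the vectors
\[
\bp=(1+x,\,1+y/2),\qquad \bq=(b,c),\qquad \bq_0=(b_0,c_0)=(t,\omega t),
\]
and regard functions of $(x,y)$ also as functions of $\bp$.

\subsection{From maps to tangles}

Let $F$ be the series without constant term that satisfies $2tF_t=G-1$, and let $W=F_\omega$. Then $F$ counts unrooted maps with an Eulerian orientation, weighted by the inverse of their number of automorphisms. A vertex of type I has no rotational symmetry, and a vertex of type II has one of order two. Hence $\partial F/\partial b_0$ and $2\,\partial F/\partial c_0$ count the objects obtained by deleting a vertex of type I or II, with a prescribed orientation of the legs.

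Every $2$-edge-cut is crossed once in each direction. The part that it separates from the deleted vertex is therefore a map opened at an edge, and such parts are counted by $G-1$. Replacing the maximal such parts by single edges gives Tutte's non-separable core \cite{Tutte63}, in medial form. The core may consist of the deleted vertex and two loops, which is possible in one way for type I and in two ways for type II. Otherwise it is prime. A core with $m$ further vertices has $2m+2$ edges, each of which contributes a factor $G$. We obtain the following.

\begin{proposition}\label{prop:core}
Let $x(b,c)$ and $y(b,c)$ count tangles with an Eulerian orientation of type I and II, with weights $b$ and $c$ for the two types of vertices. Evaluate them at $\bq=G^2\bq_0$. Then
\begin{equation}\label{eq:pq}
\bp=G^{-2}\,\nabla_{\bq_0}F,\qquad \bq=G^2\bq_0,\qquad G=1+2\,\bp\cdot\bq .
\end{equation}
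Written out in coordinates, these are the relations \eqref{eq:bcxy}.
\end{proposition}

\subsection{From tangles to basic tangles}

Let $P_1(x,y)$ and $P_2(x,y)$ count basic tangles with an Eulerian orientation of type I and II, with weights $x$ and $y$ for the two types of vertices.

Horizontal sums are counted by products of matrices indexed by the orientations of the two left legs and of the two right legs. If the left legs are parallel, the tangle has type I and the matrix of all tangles is the scalar $x$. If they are antiparallel, it is $\left(\begin{smallmatrix}y&x\\x&y\end{smallmatrix}\right)$, with eigenvalues $y\pm x$. If $U$ is either of these matrices and $U_0$ is the corresponding matrix of tangles that are not horizontal sums, then $1+U=(1-U_0)^{-1}$. So the horizontal sums are counted by $\sigma(U)$, where $\sigma(s)=s^2/(1+s)$. A quarter turn exchanges horizontal and vertical sums, and for type I it exchanges the parallel and the antiparallel case. Proposition~\ref{prop:dec} now yields the next statement.

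\begin{proposition}\label{prop:basic}
The series of Proposition~\ref{prop:core} satisfy $\bq=\bB(x,y)$, where $\bB=(B_1,B_2)$ and
\begin{align*}
B_1&=x-\sigma(x)-\tfrac12\bigl(\sigma(y+x)-\sigma(y-x)\bigr)-P_1(x,y),\\
B_2&=y-\sigma(y+x)-\sigma(y-x)-P_2(x,y).
\end{align*}
\end{proposition}

\subsection{Flype classes}

Fix compass directions at each vertex of each basic tangle. Call a tangle \emph{normal} if its constituents are normal and, in case it is a sum, the summands that are single vertices come last.

\begin{lemma}\label{lem:normal}
Each flype class contains exactly one normal tangle. This remains true if the strands carry labels, and if some or all of them are oriented.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. By Proposition~\ref{prop:dec}, a flype either acts inside a constituent, or moves a single-vertex summand across a run of consecutive summands and reflects each of them. In particular it preserves the case of the decomposition. In the third case, the basic tangle and the classes of its constituents are invariants. In a sum, reflect each summand with more than one vertex once for every single-vertex summand that precedes it. The resulting sequence of classes is an invariant, and so is the number of single-vertex summands. By induction, these invariants and the data on the legs determine a unique normal tangle. It is reached by flyping the single vertices to the end and normalising the constituents.
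\end{proof}

Consider the classes of tangles with oriented strands that are neither a single vertex nor a horizontal sum. Let $h_1,h_2,h_3$ count those of type I with parallel left legs, of type I with antiparallel left legs, and of type II. In the antiparallel case, the matrix of these classes has eigenvalues $h_3\pm h_2$, and that of a single vertex has eigenvalues $\pm g$. By Lemma~\ref{lem:normal}, the horizontal sums of the three kinds are counted by $\Sigma_1,\Sigma_2,\Sigma_3$, where
\[
\Sigma(g,h)=\frac1{(1-g)(1-h)}-1-g-h,\qquad \Sigma_1=\Sigma(g,h_1),\qquad \Sigma_3\pm\Sigma_2=\Sigma(\pm g,h_3\pm h_2).
\]
All three have nonnegative coefficients, since $\Sigma_3$ and $\Sigma_2$ are the even and odd parts of $\Sigma(g,h_3+h_2)$ with respect to $(g,h_2)$. For $(x,y)=(X,Y)$ we get
\begin{gather}
x=g+h_1+\Sigma_1=g+h_2+\Sigma_2,\qquad y=h_3+\Sigma_3,\label{eq:xy}\\
h_1=\Sigma_2+P_1(x,y),\qquad h_2=\Sigma_1+P_1(x,y),\qquad h_3=\Sigma_3+P_2(x,y).\label{eq:h}
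\end{gather}
Substitute $x=g+h_1+\Sigma_1$ and $y=h_3+\Sigma_3$ in \eqref{eq:h}, and write the result as $\bh=\Phi(g,\bh)$. The equations \eqref{eq:xy} alone are equivalent to $\bh=\bH(g,x,y)$, where
\begin{equation}\label{eq:H}
1-H_1=\frac1{(1-g)(1+x)},\qquad 1-(H_3\pm H_2)=\frac1{(1\mp g)(1+y\pm x)} .
\end{equation}
With this notation \eqref{eq:r} reads $\br=(g(1-H_1-H_3),\,-2gH_2)$. For $\bh=\bH$ we also have $\sigma(x)=\Sigma_1+gh_1$ and $\sigma(y\pm x)=\Sigma_3\pm\Sigma_2\pm g(h_3\pm h_2)$. Inserting these into $\bB$ gives the identity below.

\begin{proposition}\label{prop:system}
The series $\Phi$ has nonnegative coefficients and no term of total degree less than two. The counting series $\bh(g)$ is the limit of its iterates, started at $0$. Moreover, identically in $g,x,y$,
\begin{equation}\label{eq:ident}
\bH-\Phi(g,\bH)=(B_1-r_1,\ B_1-r_1,\ B_2-r_2).
\end{equation}
In particular $\bB(X,Y)=\br(g,X,Y)$.
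\end{proposition}

\subsection{From links to tangles}

We root links at a subtangle that flypes cannot break. A \emph{ring} is a subtangle formed by one vertex and a small closed strand around it, its \emph{circle}. It has five vertices, and it is basic, being an octahedron with one vertex deleted. Let $\ell_{n,m}$ and $x_{n,m}$ count the links and the flype classes of type I with $n$ vertices and $m$ rings. The next lemma shows that the number of rings is an invariant.

\begin{lemma}\label{lem:rings}
In a diagram with $n\ge11$ vertices, distinct rings are disjoint. If a flype acts on $v+T$ and the set $T'$ of the remaining vertices is nonempty, then each ring lies in $T$ or in $T'$.
\end{lemma}

\begin{proof}
Say that two sets of vertices \emph{cross} if they divide the vertices into four nonempty parts. Suppose that a subtangle $U$ crosses a ring $Z$. By submodularity of the cut size and $4$-edge-connectivity, $Z\cap U$ and $Z\setminus U$ are both subtangles. They are then single vertices, which contradicts $|Z|=5$. So no subtangle crosses a ring, and the first claim follows.

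Suppose that $Z\not\subseteq T$. Then $Z\cap T=\emptyset$, or $T\subsetneq Z$, or $T'\cup\{v\}\subseteq Z$. In the second case $T$ is a single vertex, and in the third $T'\cup\{v\}=Z$. So always $|Z\cap T|\le1$. The same holds for $T'$. A ring contained in neither would thus have at most three vertices.
\end{proof}

If $T'$ is empty, the flype just turns the diagram over. Otherwise, flyping $T$ and turning over is the same as flyping $T'$. Given a marked ring, every sequence of moves can therefore be rewritten with flypes that do not touch this ring, followed by at most one turning over. Turning over reverses the sense of rotation of the circle, so we may normalise this sense to be anticlockwise. The complement of the ring is then a tangle of type I, whose compass directions are fixed by the orientation of its legs. There are two colourings. Hence
\begin{equation}\label{eq:marked}
\#\{\text{diagrams with $n$ vertices and $m$ rings, one of them marked}\}/\text{moves}=2x_{n-5,m-1}.
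\end{equation}

To remove the mark we must control symmetries. As for maps \cite{RW}, many independent local choices destroy them. Here the choices are the orientations of the circles.

\begin{proposition}\label{prop:unroot}
Let $n\ge11$. Then $\ell_{n,m}\le2(x_{n-1,m}+x_{n-1,m-1})$ for all $m\ge0$. For $m\ge1$, with an absolute implied constant,
\[
\ell_{n,m}=\frac2m\,x_{n-5,m-1}\bigl(1+O(m2^{-m/2})\bigr).
\]
\end{proposition}

\begin{proof}
Deleting a vertex destroys at most one ring, and the class of the resulting tangle determines the link up to the colouring. This proves the bound.

Now forget the orientations of the $m$ circles. Fix one class, under moves, of the resulting \emph{bare} diagrams, and a representative $D$. The sequences of moves from $D$ to itself induce a group $\mathcal A$ of permutations of the $2m$ directed circles.

This action is free. Indeed, a sequence that fixes a directed circle can be rewritten as a sequence of flypes from the complement of that ring to itself. Give all other circles distinct labels and arbitrary orientations, and follow the sequence by a reduction to normal form. If some directed circle were moved, the same reduction applied before and after the sequence would give two different labelled normal tangles in one class. This contradicts Lemma~\ref{lem:normal}.

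It follows that $|\mathcal A|\le 2m$. The links above $D$ are the orbits of $\mathcal A$ on the $2^m$ orientations of the circles. An element other than the identity either reverses some circle, and then fixes no orientation, or maps no circle to itself, and then fixes at most $2^{m/2}$ orientations. By Burnside's lemma there are $2^m|\mathcal A|^{-1}(1+O(m2^{-m/2}))$ links above $D$. On pairs formed by an orientation and a marked ring the action is free, with $m2^m/|\mathcal A|$ orbits. Summing over $D$ and using \eqref{eq:marked} completes the proof.
\end{proof}

Finally, let $u$ mark rings. By Proposition~\ref{prop:dec}, the number of rings is additive over the constituents, except when the tangle is itself a ring. There are two such tangles of type I and none of type II. So $\sum x_{n,m}g^nu^m$ is given by \eqref{eq:xy} and \eqref{eq:h} after the replacement
\begin{equation}\label{eq:u}
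P_1(x,y)\ \longrightarrow\ P_1(x,y)+2(u-1)g^5 .
\end{equation}
For $u\ge0$ the resulting series $\Phi_u$ still has nonnegative coefficients, because $P_1$ contains $2x^5$ and $x$ contains $g$.

\section{Transferring logarithmic singularities}\label{sec:transfer}

\subsection{An inversion theorem}

The following statement plays the role of the inversion theorem for $3/2$-singularities in \cite{DS}.

\begin{theorem}\label{thm:transfer}
Let $\bff(\xi,w,z)$, with values in $\mathbb C^2$ and scalar parameters $w,z$, have a logarithmic singularity at $(0,w_0,0)$. Suppose that at this point $\bff=0$, the matrix $J=\partial\bff/\partial(\xi,w)$ is invertible, and $(\kappa,w_1)=-J^{-1}\bff_z$ satisfies $\kappa>0$. Then $\bff=0$ has a solution
\[
(\xi(z),w(z))=(0,w_0)+z(\kappa,w_1)+o(z)
\]
with the following property. Whenever $a(\xi,w)$ has a logarithmic singularity at $(0,w_0)$, the function $a(\xi(z),w(z))$ has a logarithmic singularity in $z$, of amplitude
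\begin{equation}\label{eq:amp}
\kappa\bigl([a]-(a_\xi,a_w)\,J^{-1}[\bff]\bigr).
\end{equation}
For small $z>0$ there is no other solution near $(0,w_0)$ with $\operatorname{Re}\xi\ge0$.
\end{theorem}

\begin{proof}
Fix $\psi<\psi'<\pi$ and put $(\xi,w)=(0,w_0)+z((\kappa,w_1)+\mathbf s)$ with $|\mathbf s|\le2\varepsilon$. For small $\varepsilon$, the condition $|\arg z|<\psi$ implies $|\arg\xi|<\psi'$. The first derivatives of $\bff$ are continuous at $\xi=0$, so $z^{-1}J^{-1}\bff=\mathbf s+o(1)$ as $z\to0$, uniformly in $\mathbf s$. By Cauchy's estimates, $\mathbf s\mapsto\mathbf s-z^{-1}J^{-1}\bff$ is a contraction of the ball $|\mathbf s|\le\varepsilon$ when $z$ is small. Its fixed point is analytic in $z$ and tends to $0$.

Differentiating $\bff=0$ once shows that $(\xi',w')\to(\kappa,w_1)$. Differentiating again gives
\[
(J+o(1))\,(\xi'',w'')^{\mathsf T}=-\bff_{\xi\xi}\,\xi'^2+O(1)=-\frac{\kappa[\bff]+o(1)}{z(\log z)^2},
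\]
because $\xi\sim\kappa z$. The second derivative of $a(\xi(z),w(z))$ is $a_{\xi\xi}\xi'^2+a_\xi\xi''+a_ww''+O(1)$, which yields \eqref{eq:amp}.

The points near $(0,w_0)$ with $\operatorname{Re}\xi\ge0$ form a convex set on which the Jacobian of $\bff(\cdot,\cdot,z)$ is close to $J$. The map is therefore injective there, which proves uniqueness.
\end{proof}

\subsection{The six-vertex model near its critical line}

We first give a closed form for $F$. Let $A=\cot\alpha\cdot\vartheta(\alpha)/\vartheta'(\alpha)$ and $\tau=\log t$. For the first two identities below, compare \cite[\S5]{EZ}.

\begin{lemma}\label{lem:F}
At fixed $\phi$ we have $A_\beta=2(\omega+2)t$ and $R_\beta=A\,t_\beta$. Consequently
\begin{equation}\label{eq:F}
G_\tau=\frac{1-A}{(\omega+2)t}-2G,\qquad 4F=3-G-2\beta-2\tau-\frac{1-A}{(\omega+2)t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D=8\partial_\beta$. The first identity follows from the heat equation $D\vartheta=\vartheta''$ and from $\omega+2=4\sin^2\alpha$.

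Let $v=\vartheta'/\vartheta$, let $v_j$ be its $j$th derivative, and let $\eta=\vartheta'''(0)/(3\vartheta'(0))$. Then $\wp=\eta-v_1$ is the Weierstrass function, so $v_4=12\wp v_2$. The heat equation gives $Dv=v_2+2vv_1$. Also $D\eta=4\eta v_1-2v_1^2-v_3/3$: the right side has zero derivative, and its value is found by expanding $Dv$ at the origin. In this notation, evaluating at $\alpha$,
\[
t=\frac{\cot\alpha}{64\sin^2\alpha}\,D(v^{-1}),\qquad R=\frac{\cot^2\alpha}{96\sin^2\alpha}\,\bigl(3\wp v^{-2}-v_2v^{-3}-1\bigr).
\]
By the rules above, $D(3\wp v^{-2}-v_2v^{-3})$ and $\frac32v^{-1}D^2(v^{-1})$ are both equal to
\[
3v_2^2v^{-4}-18\wp v_2v^{-3}-6v_3v^{-2}-6v_2v^{-1}.
\]
This is the second identity.

Differentiating $(\omega+2)t^2G=t-R$ now gives the formula for $G_\tau$. The claimed expression for $4F$ then has $\tau$-derivative $2(G-1)$, and it vanishes at $t=0$.
\end{proof}

The critical line corresponds to $\beta\to0$. Its location and the values \eqref{eq:crit} go back to \cite{ZJ,ZJZ}, and logarithmic behaviour there was predicted in \cite{ZJ,Kostov}. We use the coordinates $\xi=1-t/t_c(\phi)$ and $\phi$, and we put $\zeta=2\pi(\pi-2\phi)$.

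\begin{proposition}\label{prop:local}
For $\phi$ near $I$ and small $\xi$ with $|\arg\xi|<\pi$, the equation for $t$ in Proposition~\ref{prop:EZ} has an analytic solution $\beta(\xi,\phi)$ that tends to $0$ with $\xi$. For real $\phi$ and $\xi>0$ it is the only small positive solution. Define $G$, $F$, $W=F_\omega$, $\bp$ and $\bq$ from it by Proposition~\ref{prop:EZ}, \eqref{eq:F} and \eqref{eq:pq}. These functions have logarithmic singularities at $(0,\phi)$ for all $\phi\in I$, with $[G]=2\zeta$ and $[F]=0$. At $\xi=0$ the values of $G$ and $W$ are given by \eqref{eq:crit}.
\end{proposition}

\begin{proof}
Poisson summation gives
\begin{equation}\label{eq:poisson}
\vartheta(\alpha)=\sqrt{2\pi/\beta}\ \sum_{j\in\mathbb Z}(-1)^je^{-2(\phi+j\pi)^2/\beta}.
\end{equation}
Put $L=\zeta/\beta$, and let $\operatorname{Re}L\to\infty$ with $|\operatorname{Im}L|\le5$. The terms $j=0$ and $j=-1$ dominate. Uniformly for $\phi$ in a complex neighbourhood of $I$,
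\[
A=\frac{\beta\tan\phi}{4\phi}\Bigl(1-\frac\pi\phi e^{-L}+O(e^{-2L})\Bigr).
\]
Since $t=A_\beta/(8\cos^2\phi)$, we get $\xi=\frac\pi\phi(1+L)e^{-L}(1+O(e^{-L}))$, that is,
\[
L=-\log\xi+\log(1+L)+\log(\pi/\phi)+O(e^{-L}).
\]
For large $L_0$ and small $\xi$, the right side is a contraction of the half-strip $\operatorname{Re}L\ge L_0$, $|\operatorname{Im}L|\le4$. Its fixed point is analytic and satisfies $L\sim-\log\xi$ and $\xi L_\xi\to-1$. Hence $\xi(\log\xi)^2\beta_\xi\to\zeta$.

By \eqref{eq:poisson}, $\beta^2\vartheta'''/\vartheta'$ tends to $16\phi^2$ at $\alpha$ and to $4\pi^2$ at $0$. Therefore
\[
R\longrightarrow\frac{(\pi^2-4\phi^2)\tan^2\phi}{384\,\phi^2\cos^2\phi}.
\]
Together with $1/((\omega+2)t_c)=8\phi\cot\phi$, this gives the value of $G$.

The differential identities of Lemma~\ref{lem:F}, and with them $2F_\tau=G-1$, hold on this branch too. They show that $G_\tau$ is bounded and that $G_{\tau\tau}=-2\beta_\tau+O(1)$. Thus $[G]=2\zeta$ and $[F]=0$. Let a prime denote the derivative in $\phi$ at fixed $\xi$. Then $\omega'W=F'-k(G-1)/2$, so $W$ has a logarithmic singularity, and hence so do $\bp$ and $\bq$.

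Finally, at $\xi=0$ put $a=8\phi\cot\phi$. Then $4F=3-G-2\log t_c-a$ and $a'+ka=16\phi$. It follows that $4\omega'W=-G'-a'-2kG=-\frac43N$. As $\omega'=-4\sin2\phi$, this is the value of $W$.
\end{proof}

So far the functions of Proposition~\ref{prop:local} are defined by formulas only. We connect them with the counting series in Proposition~\ref{prop:P}.

\subsection{Estimates on the critical line}

In this subsection everything is evaluated at $\xi=0$. A prime denotes the derivative along the critical line. A dot denotes the derivative with respect to $\log b$ at fixed $\phi$, which is $(1+2G_\tau/G)^{-1}\partial_\tau$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
 & $k$ & $k'$ & $k''$ & $k'''$ & $G$ & $G'$\\ \hline
$\phi_0$ & 2.7268 & 5.6211 & 11.8718 & 47.7685 & 1.3484 & $-0.3776$\\
$\phi_1$ & 2.8416 & 5.8685 & 12.8772 & 52.8858 & 1.3405 & $-0.4092$\\[2mm]
 & $N$ & $N'$ & $b$ & $W$ & $x$ & $y$\\ \hline
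$\phi_0$ & 1.8071 & 3.5239 & 0.1447 & 0.1506 & 0.2040 & 0.0817\\
$\phi_1$ & 1.8785 & 3.6164 & 0.1512 & 0.1567 & 0.2090 & 0.0725
\end{tabular}
\caption{Values at the endpoints of $I$, rounded to four decimals.}
\label{tab:values}
\end{table}

\begin{lemma}\label{lem:est}
All functions in Table~\ref{tab:values} are monotone on $I$. On this interval $G_\tau>0$ and
\[
x'>0,\qquad y'<0,\qquad 0.7<\dot x<0.83,\qquad 0.5<\dot y<0.9 .
\]
\end{lemma}

\begin{proof}
We have $1/\phi-\cot\phi=\sum_{j\ge1}a_j\phi^{2j-1}$ with $a_j>0$, and $\tan\phi=\sum_{j\ge1}(4^j-1)a_j\phi^{2j-1}$. So $k$ and all its derivatives increase. The table then shows that
\[
N'''=24k'+24\phi k''-(\pi^2-4\phi^2)k'''
\]
lies between $-45$ and $45$. As $N''(\phi_0)=32+16\pi+128/\pi-12\pi^2>4.5$, we have $N''>0$ on $I$. Thus $N'$, $N$ and $W$ increase. Next, $\phi^2/3<1-\phi\cot\phi<0.227$ on $I$, so
\[
G''=\frac{16}3-\frac{16(1-\phi\cot\phi)}{\sin^2\phi}\in(-2,0).
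\]
Thus $G'$ and $G$ decrease. It follows that $\lambda=b'/b=k+2G'/G$ lies in $(2.11,2.29)$.

Differentiating \eqref{eq:bcxy} gives
\[
\frac{by'}{2W}=\frac{N'}N-2\cot2\phi-\lambda,\qquad
bx'=\Bigl(\frac{G'}2+\frac N3\Bigr)-\frac{\lambda(G-1)}2-\frac{\omega by'}2 .
\]
We have $N'/N\in(1.875,2.002)$ and $-2\cot2\phi\in[0,0.081)$, so the first expression lies in $(-0.42,-0.02)$. In the second, the bracket increases and hence exceeds $0.413$. The next term is less than $0.4$. Since $|\omega|<0.08$, the last is less than $0.006$ in absolute value. So $x'>0$.

By \eqref{eq:F}, $G_\tau=8\phi\cot\phi-2G\in(3.49,3.61)$. Hence $\dot G=(1/G_\tau+2/G)^{-1}\in(0.562,0.569)$. From $2W_\tau=G_\omega=(G'-kG_\tau)/\omega'$ we get
\[
\dot W=\frac{\lambda\dot G-G'}{8\sin2\phi}\in(0.195,0.215).
\]
The last two claims follow from $b\dot y=2(\dot W-W)$ and $2b\dot x=\dot G-G+1-\omega b\dot y$.
\end{proof}

By Lemma~\ref{lem:est}, $\bp_\xi$ has two negative coordinates, whereas those of $\bp'$ have opposite signs. So $\partial\bp/\partial(\xi,\phi)$ is invertible, and the vector
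\[
\nu=-\nabla_{\bp}\,\xi,\qquad\text{determined by}\quad\nu\cdot\bp'=0,\quad \nu\cdot\bp_\xi=-1,
\]
has positive coordinates. Let $Q=\partial\bq/\partial\bp$.

\begin{lemma}\label{lem:sym}
The matrix $Q$ is symmetric, and $Q[\bp]-[\bq]=\zeta\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:pq}, the form $\bp\cdot d\bq=d(F+G-\log G)$ is closed, so $Q$ is symmetric.

Let $\bn=-\nabla_{\bq_0}\xi$, so that $\bn\cdot\bq_0=1$ at $\xi=0$. Since $F_\xi=-(G-1)/(2-2\xi)$, we have $[F_\xi]=-\zeta$, while $[F']=0$. Hence $[\nabla_{\bq_0}F]=\zeta\bn$, and \eqref{eq:pq} gives
\[
[\bp]=\zeta\bn/G^2-4\zeta\bp/G,\qquad[\bq]=4\zeta\bq/G .
\]
On the other hand, \eqref{eq:pq} also gives
\[
-d\xi=\bn\cdot d(\bq/G^2)=\bn\cdot d\bq/G^2-4(\bp\cdot d\bq+\bq\cdot d\bp)/G .
\]
Thus $-\zeta\,d\xi=[\bp]\cdot d\bq-[\bq]\cdot d\bp=(Q[\bp]-[\bq])\cdot d\bp$.
\end{proof}

\subsection{Continuation to negative weights}

For $\phi>\phi_0$ the weight $\omega$ is negative, and the six-vertex series no longer has nonnegative terms. The series $P_1$ and $P_2$ still do, and we use this to move along the critical line.

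By Lemma~\ref{lem:est}, the image of the critical line in the $(x,y)$-plane is the graph $x=\chi(y)$ of a decreasing function on $[y_-,y_+]$, where $y_-=y(\phi_1)$ and $y_+=y(\phi_0)$. Extend the real map $(\xi,\phi)\mapsto(x,y)$ to $\xi<0$ by its linear part in $\xi$. The result is $C^1$, it is injective on $\{0\}\times I$, and its Jacobian is invertible there. It is therefore a diffeomorphism near this segment. For small $\delta>0$, every point of the strip
\[
V=\{(x,y):\ y_-<y<y_+,\ \ \chi(y)-\delta<x<\chi(y)\}
\]
has a preimage with $\xi>0$. Thus $\bq$ becomes a real-analytic function on $V$, which is $C^1$ up to the curve $x=\chi(y)$.

\begin{proposition}\label{prop:P}
For $y_-<y<y_+$, the series $P_1$, $P_2$ and their first derivatives converge at $(\chi(y),y)$. The identity $\bq=\bB(x,y)$ holds on $V$ and at these points.
\end{proposition}

\begin{proof}
We begin with $\phi=\phi_0$, that is, $\omega=0$. Let $K$ and $E$ be the complete elliptic integrals with parameter $m\in(0,1)$ and nome $e^{-\beta}$. The classical formulas \cite[Ch.~XXI--XXII]{WW} give
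\[
\frac1A=1+4\sum_{j\ge1}\frac{\sin(j\pi/2)}{e^{j\beta}-1}=\frac{2K}\pi,\qquad
\frac{d\beta}{dm}=-\frac{\pi^2}{4m(1-m)K^2}.
\]
Hence $t=A_\beta/4=(E-(1-m)K)/(4\pi)$ and $dt/dm=K/(8\pi)>0$. So $t$ increases from $0$ to $t_c=1/(4\pi)$, with nonzero derivative, as $\beta$ decreases from $\infty$ to $0$. The series $G$ and $F$, and with them $x$ and $y$, therefore continue analytically in $(t,\omega)$ along the segment $[0,t_c)\times\{0\}$. Near its end they coincide with the functions of Proposition~\ref{prop:local}.

At $\omega=0$, the series $x$ and $y$ have nonnegative coefficients in $t$, so they converge for $t<t_c$ by Pringsheim's theorem. They dominate $P_1(x,y)$ and $P_2(x,y)$ coefficientwise. Write $\Omega(s)=\{|x|<\chi(s),\ |y|<s\}$. Letting $t\to t_c$, we see that $P_1$ and $P_2$ converge on $\Omega(y_+)$. The image of the segment lies in $\Omega(y_+)$, so the identity of Proposition~\ref{prop:basic} continues to a neighbourhood of the segment.

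Choose $\varepsilon>0$ such that $\chi$ varies by less than $\delta$ on intervals of length $\varepsilon$, and put
\[
V(s)=V\cap\Omega(s)\cap\{y>s-\varepsilon\}.
\]
This set is open and connected. Call $s\in(y_-,y_+]$ \emph{good} if $P_1,P_2$ converge on $\Omega(s)$ and $\bq=\bB$ on a nonempty open subset of $V(s)$. The identity then holds on all of $V(s)$. We have just shown that $y_+$ is good, because the image of $(\xi,\phi_0)$ lies in $V(y_+)$ for small $\xi>0$.

Let $s$ be good, and fix $y>y_-$ in $(s-\varepsilon,s)$. The identity $\bq=\bB$ holds for $\chi(y)-\delta<x<\chi(s)$. Solved for $P_i$, it continues $x\mapsto P_i(x,y)$ analytically along the real axis up to $\chi(y)$. By Pringsheim's theorem, $P_i(x,y)$ converges for all $0\le x<\chi(y)$, and the identity persists. It follows that $s-\varepsilon/2$ is good, provided that it exceeds $y_-$. After finitely many steps we have covered $V$. The statements on the curve follow by monotone convergence.
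\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Oriented tangles}

\paragraph{The critical point.}
On the critical line, Lemma~\ref{lem:est} gives
\[
1.203<1+x<1.210,\qquad1.276<1+y+x<1.291,\qquad0.863<1+y-x<0.878 .
\]
For $g\in[0.14,0.17]$ this implies $(1-g)^2(1+y+x)<1<(1+g)^2(1+y-x)$. Hence both coordinates of $\br_g=\partial\br/\partial g$ are positive. Moreover $r_1<0.14<b$ at $g=0.14$, and $r_1>0.16>b$ at $g=0.17$. So the equation $r_1=b$ defines a continuous function $g(\phi)$ on $I$.

At $\phi_0$ we have $g(1+y)<x$, which means $r_2<0=c$. At $\phi_1$, the choice $g=0.159$ gives $r_1<0.1507<b$ and $r_2>-0.0115$. Hence $g(\phi_1)>0.159$, and there $r_2>-0.0115>-0.012>c$. So the system of Theorem~\ref{thm:main} has a solution, and all its solutions have $\phi$ in the interior of $I$. Fix one, $(\rho,\phi_*)$, and let $(x_*,y_*)$ be the corresponding point of the curve. All derivatives below are taken at this point.

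\paragraph{The scheme is critical.}
Let $\bh^*=\bH(\rho,x_*,y_*)$. By Proposition~\ref{prop:P} and \eqref{eq:ident}, it solves \eqref{eq:xy} and \eqref{eq:h}, with the $\Sigma_i$ read as rational functions. We have $h_2^*=-c/(2\rho)>0$ and $2h_3^*=y_*+P_2>0$. By \eqref{eq:H}, $h_1^*<1$ and $h_2^*+h_3^*<1$. So the series $\Sigma_2$ and $\Sigma_3$ converge, and $h_1^*=\Sigma_2+P_1>0$. Thus $\bh^*$ is a positive fixed point of the power series $\Phi(\rho,\cdot)$. Iteration from $0$ shows that $\bh(g)$ converges at $\rho$, with $\bh(\rho)\le\bh^*$.

Let $\J\ge0$ be the Jacobian of $\Phi$ with respect to $\bh$ at $(\rho,\bh^*)$, which is finite by Proposition~\ref{prop:P}. Let
\[
M=Q-\partial\br/\partial\bp .
\]
This matrix is symmetric, by Lemma~\ref{lem:sym} and because $\partial_yH_3=\partial_xH_2$. Differentiating \eqref{eq:ident} gives, for every vector $\bv$,
\begin{equation}\label{eq:JM}
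(1-\J)\bw=(s_1,s_1,s_2),\qquad\text{where}\quad \bw=\frac{\partial\bH}{\partial\bp}\bv,\quad(s_1,s_2)=M\bv .
\end{equation}
Take $\bv=\dot\bp$. Then $w_1>0$, and Lemma~\ref{lem:est} gives
\[
w_3+w_2=\frac{\dot y+\dot x}{(1-\rho)(1+y+x)^2}>0.83,\qquad
|w_3-w_2|=\frac{|\dot y-\dot x|}{(1+\rho)(1+y-x)^2}<0.39 .
\]
So $w_2,w_3>0.22$. Since $Q\dot\bp=\dot\bq=(b,c)$ and $c>-0.013$, the vector
\[
M\dot\bp=\bigl(b+\rho(w_1+w_3),\ c+2\rho w_2\bigr)
\]
is positive. Hence $\J\bw<\bw$ for a positive vector $\bw$, and $\J$ has spectral radius less than $1$.

This has two consequences. First, $0\le\bh^*-\bh(\rho)\le\J(\bh^*-\bh(\rho))$, because the derivatives of $\Phi$ are increasing. So $\bh(\rho)=\bh^*$, and $(X(\rho),Y(\rho))=(x_*,y_*)$. Second, $M$ is invertible and $M^{-1}\ge\operatorname{diag}(1,\frac12)$ entrywise. Indeed, if $M\bv=(s_1,s_2)\ge0$, then $\bw\ge(s_1,s_1,s_2)$ by \eqref{eq:JM}, and differentiating \eqref{eq:xy} gives $v_1\ge w_1\ge s_1$ and $2v_2\ge w_3\ge s_2$. Applied to $\pm\bv$, this also shows that $M\bv=0$ forces $\bv=0$.

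\paragraph{The singularity.}
We apply Theorem~\ref{thm:transfer} to
\[
\bff(\xi,\phi,z)=\bq(\xi,\phi)-\br\bigl(\rho(1-z),\bp(\xi,\phi)\bigr).
\]
The matrix $J=M\cdot\partial\bp/\partial(\xi,\phi)$ is invertible, and
\begin{equation}\label{eq:kappa}
\kappa=\rho\ \nu\cdot M^{-1}\br_g>0 .
\end{equation}
As $g$ increases to $\rho$, the point $(X(g),Y(g))$ increases to $(x_*,y_*)$, so it eventually lies in $V$. By Propositions~\ref{prop:system} and~\ref{prop:P}, its preimage $(\xi,\phi)$ solves $\bff=0$. It is therefore the solution provided by Theorem~\ref{thm:transfer}. Thus $X$ and $Y$ have logarithmic singularities in $z=1-g/\rho$. Let $C_X$ and $C_Y$ be their amplitudes. Since $[\bff]=[\bq]-(Q-M)[\bp]$, formula \eqref{eq:amp} and Lemma~\ref{lem:sym} give
\begin{equation}\label{eq:CXY}
(C_X,\,C_Y/2)=\kappa\bigl([\bp]-M^{-1}[\bff]\bigr)=\kappa M^{-1}\bigl(Q[\bp]-[\bq]\bigr)=\zeta\kappa\,M^{-1}\nu .
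\end{equation}
Both amplitudes are positive. In particular $\rho$ is the radius of convergence of $X$, and $\phi_*$ is determined by $y_*=Y(\rho)$. So the solution $(\rho,\phi_*)$ is unique.

Finally, let $|g|=\rho$ with $g\ne\rho$. Both $X$ and $Y$ have two consecutive nonzero coefficients, so $|X(g)|<x_*$ and $|Y(g)|<y_*$. Hence $\Phi$ is analytic at $(g,\bh(g))$. Its Jacobian there is bounded entrywise in absolute value by $\J$. By the implicit function theorem, $\bh$, $X$ and $Y$ are analytic at $g$. Proposition~\ref{prop:FO} now gives the formulas for $x_n$ and $y_n$ in Theorem~\ref{thm:main}.

\subsection{Oriented links}

By Proposition~\ref{prop:unroot}, it remains to show that the number of rings is concentrated. For this we let the singularity move with the weight $u$ of \eqref{eq:u}. On the critical line, consider the system
\[
\bq-\br(g,\bp)=2(u-1)g^5\be_1,\qquad\be_1=(1,0),
\]
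in the unknowns $g$ and $\phi$. Its linearisation at $(g,\phi,u)=(\rho,\phi_*,1)$ is
\begin{equation}\label{eq:lin}
\bp'\,d\phi-M^{-1}\br_g\,dg=2\rho^5M^{-1}\be_1\,du .
\end{equation}
The vector $M^{-1}\br_g$ is positive, while the coordinates of $\bp'$ have opposite signs. So the system has an analytic solution $(\rho(u),\phi(u))$ near $u=1$. Taking the scalar product of \eqref{eq:lin} with $\nu$, and using the symmetry of $M$ and \eqref{eq:CXY}, we find
\begin{equation}\label{eq:mu}
\mu:=-\frac{\rho'(1)}{\rho}=\frac{2\rho^5}{\kappa}\,\nu\cdot M^{-1}\be_1=\frac{2\rho^5C_X}{\zeta\kappa^2}>0 .
\end{equation}

Let $u$ be real and close to $1$. By \eqref{eq:ident}, Proposition~\ref{prop:P} and continuity, the value of $\bH$ at this solution is a positive fixed point of $\Phi_u(\rho(u),\cdot)$. So the weighted counting series converge at $\rho(u)$, and
\[
\sum_mx_{n,m}u^m=O\bigl(\rho(u)^{-n}\bigr),\qquad \log\frac{\rho}{\rho(u)}=\mu\log u+O\bigl((u-1)^2\bigr).
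\]
We apply Markov's inequality with $u$ slightly larger and slightly smaller than $1$. For each $\varepsilon>0$ it gives some $\gamma_\varepsilon<\gamma$ such that
\[
\sum_{|m-\mu n|>\varepsilon n}x_{n,m}=O(\gamma_\varepsilon^n).
\]

By the first part of Proposition~\ref{prop:unroot}, the links with $|m-\mu n|>2\varepsilon n$ also number $O(\gamma_\varepsilon^n)$. We sum the second part over the other values of $m$ and let $\varepsilon\to0$. With \eqref{eq:mu}, this yields
\[
\ell_n\sim\frac{2x_{n-5}}{\mu n}\sim\frac{2\rho^5C_X}{\mu}\cdot\frac{\gamma^n}{n^3(\log n)^2}
=\zeta\kappa^2\,\frac{\gamma^n}{n^3(\log n)^2}.
\]
Since $\zeta=2\pi(\pi-2\phi_*)$, the proof of Theorem~\ref{thm:main} is complete.\qed

\begin{remark}
It follows that $\sum\ell_ng^n$ is not D-finite. Otherwise it would be a $G$-function, so it would satisfy a differential equation with regular singularities and rational exponents (see \cite{Garoufalidis}). As $z=1-g/\rho$ decreases to $0$, its third derivative would then be asymptotic to a multiple of $z^a(\log z)^j$ with an integer $j\ge0$. By Theorem~\ref{thm:main} and the Abelian theorem for power series, it is asymptotic to a multiple of $z^{-1}(\log z)^{-2}$. The same argument applies to $X$ and $Y$, using the second derivative.
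\end{remark}

\end{document}
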